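\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Weak}{\mathrm{Weak}}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ut}{\underline{t}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for weak local Arthur packets]{A short proof of the weak local Arthur packets conjecture for split classical groups}
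\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E50; Secondary 11F70, 17B08}
\keywords{Local Arthur Packets, Weak Local Arthur Packets, Barbasch-Vogan Duality, Wavefront Sets}

\begin{abstract}
Ciubotaru, Mason-Brown, and Okada conjectured that every weak local Arthur packet is a union of local Arthur packets. We give a short proof of the theorem of Liu and Lo on this conjecture for split classical groups in large residue characteristic. The central step is to show that certain $L$-parameters are of Arthur type. We do this by bounding their exponents with a single inequality, obtained by measuring the overlap of two intervals. The argument uses no induction and no description of the special pieces or of the fibers of the Barbasch-Vogan duality. It also applies to anti-tempered parameters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

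Let $F$ be a non-Archimedean local field of characteristic zero with Weil group $W_F$. Let $G$ be one of the split groups $\SO_{2n+1}(F)$, $\Sp_{2n}(F)$, $\SO_{2n}(F)$, so that $\widehat{G}$ is $\Sp_{2n}(\BC)$, $\SO_{2n+1}(\BC)$, $\SO_{2n}(\BC)$, respectively. To a local Arthur parameter
\[ \psi: W_F\times \SL_2^D(\BC)\times \SL_2^A(\BC)\longrightarrow \widehat{G}, \]
Arthur (\cite{Art13}) attached a finite set $\Pi_\psi$ of irreducible unitary representations of $G$. The parameter also has an infinitesimal parameter $\lambda_\psi$, and its restriction to $\SL_2^A(\BC)$ determines a nilpotent orbit $\OO_\psi^A$ of $\widehat{\mathfrak g}$. It is called \emph{basic} if it is trivial on $W_F\times\SL_2^D(\BC)$.

For an irreducible representation $\pi$ of $G$, the geometric wavefront set $\WF(\pi)$ consists of the maximal nilpotent orbits over $\overline{F}$ that contribute to the local character expansion of $\pi$. Guided by the case of real groups, Ciubotaru, Mason-Brown, and Okada attached to a basic parameter $\psi_0$ the \emph{weak local Arthur packet}
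\[ \Pi_{\psi_0}^{\Weak}:=\{\pi\in\Pi(G)_{\lambda_{\psi_0}}\ |\ \WF(\pi)\le d_{BV}(\OO_{\psi_0}^A)\}. \]
Here $d_{BV}$ is the Barbasch-Vogan duality, and $\Pi(G)_\lambda$ is the set of irreducible representations with infinitesimal parameter $\lambda$.

\begin{conj}[{\cite[Conjecture 3.1.2]{CMO22}}]\label{conj weak}
For every basic $\psi_0$, the set $\Pi_{\psi_0}^{\Weak}$ is a union of local Arthur packets.
\end{conj}

Our purpose is to give a short proof of the following theorem.

\begin{thm}[Theorem \ref{thm main}]\label{thm main intro}
Suppose that the residue characteristic of $F$ is sufficiently large. Let $\psi_0$ be a basic local Arthur parameter of $G$, and put $\lambda=\lambda_{\psi_0}$ and $\OO'=d_{BV}(\OO^A_{\psi_0})$. Then
\[ \Pi_{\psi_0}^{\Weak}=\bigcup_{\lambda_\psi=\lambda,\ d_{BV}(\OO_\psi^A)=\OO'}\Pi_\psi. \]
\end{thm}

This contains the main theorem of Liu and Lo (\cite[Theorem 1.5]{LL24}). They proved the inclusion $\subseteq$ for all three families. They deduced $\supseteq$ from the upper bound in Jiang's conjecture (\cite{Jia14}), which was available for $\SO_{2n+1}(F)$ and $\Sp_{2n}(F)$. Gurevich and Okada (\cite{GO24}) settled these two families independently, and Hazeltine, Liu, and Lo (\cite{HLL26}) have since proved Conjecture \ref{conj weak} for even orthogonal groups. Thus we claim novelty only for the proof.

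The heart of the theorem is a statement about $L$-parameters. For an $L$-parameter $\phi$, let $x_\phi\in\widehat{\mathfrak g}$ be its nilpotent element and $\OO_\phi$ the orbit of $x_\phi$.

\begin{prop}[Propositions \ref{prop key} and \ref{prop general}]\label{prop intro}
Let $\phi^0$ be a tempered $L$-parameter of $G$. If $\phi$ has the same infinitesimal parameter as $\phi^0$ and $d_{BV}(\OO_\phi)\le d_{BV}(\OO_{\phi^0})$, then $\phi$ is of Arthur type.
\end{prop}

The proof in \cite[\S 3]{LL24} starts from the explicit description of the fibers of $d_{BV}$ in \cite{LLS23}, refines it to unions of partitions, and then reconstructs $\phi$ by induction. The version in \cite{GO24} rests on the structure of special pieces, which goes back to Kraft and Procesi (\cite{KP89}). Ciubotaru and Okada (\cite{CO26}) recently obtained a version for all Lie types, drawing on \cite{GO24} and on the combinatorics of special pieces in \cite{JLSY26}.

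Our proof never determines which orbits lie in the fiber. In the case needed for Theorem \ref{thm main intro}, we have $\phi=\bigoplus_i|\cdot|^{z_i}\otimes S_{a_i}$ with $z_i\in\frac12\Z$. We show that for every $k\ge1$,
\begin{equation}\label{eq idea}
\sum_{i:\,a_i=k}\min(|z_i|,k)\ \le\ \dim\ker x_\phi^k-\dim\ker x_{\phi^0}^k\ \le\ 1.
\end{equation}
The first inequality comes from measuring the overlap of two intervals. The second holds because a collapse changes each partial sum of a partition by at most one. Since the nonzero $z_i$ come in opposite pairs, \eqref{eq idea} leaves room for at most one pair $\pm\frac12$ for each $k$. A parity observation shows that this pair spans a symplectic plane, and these planes carry the Arthur $\SL_2(\BC)$.

The new ingredient is the first inequality in \eqref{eq idea} and its use to read off $\phi$ directly. The second inequality is a transposed counterpart of \cite[(3.1)]{LL24} and is implicit in \cite{KP89, LLS23}; we prove it from the standard recipe for the collapse. The shape of the resulting Arthur parameters was found in \cite{LL24, GO24}, and a test for Arthur type through multiplicity spaces appears in \cite{CO26}.

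The passage from Proposition \ref{prop intro} to Theorem \ref{thm main intro} follows \cite[\S 4]{LL24}. Like that paper, we use the basic properties of Arthur's packets and the wavefront set formula of \cite{CMO23}. For the inclusion $\supseteq$, we replace the appeal to Jiang's conjecture by a theorem of M{\oe}glin (\cite{Moe09}). That theorem is not needed for $\subseteq$, nor for the conditional form of $\supseteq$ stated in \cite{LL24} (see Remark \ref{rmk Jiang}).

In \S\ref{sec prelim} we fix notation and list the facts on packets that we quote. In \S\ref{sec fiber} we prove \eqref{eq idea} and the case of Proposition \ref{prop intro} that is needed for Theorem \ref{thm main intro}, which is proved in \S\ref{sec main}. In \S\ref{sec general} we extend the argument to anti-tempered parameters.

\section{Preliminaries}\label{sec prelim}

\subsection{Partitions and nilpotent orbits}
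Let $V$ be the standard representation of $\widehat G$ and $N=\dim V$. Its invariant form satisfies $\langle u,v\rangle=\epsilon\langle v,u\rangle$, where $\epsilon=-1$ if $G=\SO_{2n+1}(F)$ and $\epsilon=1$ otherwise.

For a partition $\up=[p_1\ge p_2\ge\cdots]$ with transpose $\up^*$, and for $k\ge 1$, put
\[ s_k(\up):=p_1+\dots+p_k,\qquad \kappa_k(\up):=s_k(\up^*)=\sum_j\min(p_j,k). \]
The dominance order $\up\le\uq$ means that $s_k(\up)\le s_k(\uq)$ for all $k$. If a nilpotent endomorphism $x$ has Jordan type $\up$, then $\kappa_k(\up)=\dim\ker x^k$. The map from nilpotent orbits to their Jordan types is order preserving, and two orbits with the same Jordan type have the same dimension.

\subsection{Barbasch-Vogan duality}
Let $X\in\{B,C,D\}$ be the type of $G$. Call an integer \emph{bad} if it is even and $X\in\{B,D\}$, or if it is odd and $X=C$. A partition is of type $X$ if every positive bad part has even multiplicity. For a partition $\ur$ of $2n+1$ (if $X=B$) or of $2n$ (if $X=C,D$), the collapse $\ur_X$ is the greatest partition of type $X$ that is $\le\ur$ (\cite[Lemma 6.3.3]{CM93}).

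The duality $d_{BV}$ is an order reversing map from the nilpotent orbits of $\widehat{\mathfrak g}$ to the geometric nilpotent orbits of $\mathfrak g$. On Jordan types it is given by
\begin{equation}\label{eq dBV}
d_{BV}(\up)=\ur_X,\qquad \ur=\begin{cases}(\up^*)^+&\text{if }X=B,\\ (\up^*)^-&\text{if }X=C,\\ \up^*&\text{if }X=D,\end{cases}
\end{equation}
where $+$ adds one to the first part and $-$ subtracts one from the last positive part. See \cite[Appendix]{BV85}, and \cite[Lemma 3.3]{Ach03} for the agreement with the formulas that transpose last.

\subsection{Parameters and packets}
Write $S_a$ for the irreducible representation of $\SL_2(\BC)$ of dimension $a$. Its invariant form has sign $(-1)^{a-1}$. For $w\in W_F$, let $d_w=\mathrm{diag}(|w|^{1/2},|w|^{-1/2})$.

An $L$-parameter $\phi:W_F\times\SL_2(\BC)\to\widehat G$ is \emph{tempered} if $\phi(W_F)$ is bounded. Its infinitesimal parameter is $\lambda_\phi(w)=\phi(w,d_w)$, and $x_\phi=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We write $\up(\phi)$ for the Jordan type of $x_\phi$ on $V$. A local Arthur parameter $\psi$ is bounded on $W_F$, and we set
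\[ \phi_\psi(w,x)=\psi(w,x,d_w),\qquad \widehat\psi(w,x,y)=\psi(w,y,x),\qquad \lambda_\psi=\lambda_{\phi_\psi}. \]
Thus $\lambda_{\widehat\psi}=\lambda_\psi$ and $\OO^A_\psi=\OO_{\phi_{\widehat\psi}}$. The $L$-parameters of the form $\phi_\psi$ are said to be \emph{of Arthur type}. We denote by $\Phi(G)_\lambda$ and $\Psi(G)_\lambda$ the sets of $\widehat G$-conjugacy classes of $L$-parameters and of local Arthur parameters with infinitesimal parameter $\lambda$.

Let $\phi_\pi$ be the $L$-parameter of an irreducible representation $\pi$, and let $\widehat\pi$ be its Aubert-Zelevinsky dual (\cite{Aub95}). We quote the following facts.
\begin{enumerate}
\item[(P1)] If $\phi_\pi=\phi_\psi$, then $\pi\in\Pi_\psi$ (\cite[Proposition 7.4.1]{Art13}).
\item[(P2)] We have $\Pi_{\widehat\psi}=\{\widehat\pi\ |\ \pi\in\Pi_\psi\}$ (\cite[\S 7.1]{Art13}, \cite[Appendix A]{Xu17}).
\item[(P3)] We have $\Pi_\psi\subseteq\Pi(G)_{\lambda_\psi}$ (\cite{Moe09}). Moreover, $\pi\mapsto\widehat\pi$ preserves $\Pi(G)_\lambda$, since it preserves supercuspidal supports and these determine infinitesimal parameters (\cite{Aub95, Mou17}).
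\item[(P4)] If $\pi\in\Pi_\psi$, then $\up(\phi_\pi)\ge\up(\phi_\psi)$ (\cite[Introduction and \S 6]{Moe09}; see \cite{HLLZ22, HLL26} for stronger results).
\end{enumerate}

We keep the standing convention of \cite[\S 2.3]{LL24} that, for unipotent representations, Arthur's $L$-parameters agree with those of Lusztig, which are used in \cite{CMO23}. For $\SO_{2n}(F)$, Arthur's packets consist of orbits of representations under the outer automorphism. For unipotent $\pi$ we then take $\phi_\pi$ to be Lusztig's parameter, and $\pi\in\Pi_\psi$ means that $\pi\in\Pi(G)_{\lambda_\psi}$ and that the orbit of $\pi$ lies in Arthur's packet.

\section{Parameters in a fiber of the Barbasch-Vogan duality}\label{sec fiber}

In this section we prove the two halves of \eqref{eq idea} and deduce the key proposition. No representation theory of $G$ is involved.

\subsection{Partitions and nilpotent orbits}

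\begin{lemma}\label{lem upper}
Let $\up,\uq$ be Jordan types of nilpotent elements of $\widehat{\mathfrak g}$ such that $d_{BV}(\uq)\le d_{BV}(\up)$. Then $\kappa_k(\uq)-\kappa_k(\up)\le1$ for all $k\ge1$, and equality can hold only if $\epsilon=(-1)^k$.
\end{lemma}

\begin{proof}
Let $\ur$ be as in \eqref{eq dBV}. Group its positive bad parts into consecutive pairs, appending a zero to $\ur$ if their number is odd. (No zero is needed for $X=C$, since $\ur$ is then a partition of $2n$.) Replace each unequal pair $r_i>r_j$ by $r_i-1,\ r_j+1$. The parts between the two have the other parity, so the result $\ut$ is still non-increasing, and it is of type $X$. We have $s_k(\ut)=s_k(\ur)-1$ if $i\le k<j$ for a modified pair, and $s_k(\ut)=s_k(\ur)$ otherwise. Hence $\ut\le\ur_X\le\ur$.

Put $\eta=1$ if $X=B$ and $\eta=0$ otherwise. Then $s_k(\ur)=\kappa_k(\up)+\eta$, except when $X=C$ and $k\ge p_1$, in which case $s_k(\ut)=s_k(\ur)=N-1=\kappa_k(\up)-1$. So in all cases
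\[ \kappa_k(\up)+\eta-1\ \le\ s_k(d_{BV}(\up))\ \le\ \kappa_k(\up)+\eta. \]
The lower bound for $\uq$ and the upper bound for $\up$ give $\kappa_k(\uq)-1\le\kappa_k(\up)$.

If $\epsilon\ne(-1)^k$, then for every $x\in\widehat{\mathfrak g}$ the form $\langle x^ku,v\rangle$ is alternating, so $x^k$ has even rank. In that case $\kappa_k(\uq)-\kappa_k(\up)$ is even.
\end{proof}

The next lemma is the standard fact that tempered parameters are open.

\begin{lemma}\label{lem open}
Let $\phi^0\in\Phi(G)_\lambda$ be tempered. If $\phi\in\Phi(G)_\lambda$ satisfies $d_{BV}(\up(\phi))\le d_{BV}(\up(\phi^0))$, then $d_{BV}(\OO_\phi)=d_{BV}(\OO_{\phi^0})$.
\end{lemma}

\begin{proof}
After conjugation, $\lambda_\phi=\lambda_{\phi^0}=\lambda$. Let $\mathfrak j\subseteq\widehat{\mathfrak g}$ be the subalgebra fixed by $\phi^0(W_F)$, and let $\mathfrak j_m$ be its weight spaces for $\phi^0|_{\SL_2(\BC)}$. Since $\Ad(\lambda(w))x_\phi=|w|x_\phi$ and $\phi^0(W_F)$ is bounded, $x_\phi$ lies in $\mathfrak j_2$. By $\mathfrak{sl}_2$-theory $[\mathfrak j_0,x_{\phi^0}]=\mathfrak j_2$, so $\OO_{\phi^0}\cap\mathfrak j_2$ is dense in $\mathfrak j_2$. Thus $\OO_\phi\le\OO_{\phi^0}$, and $d_{BV}(\OO_\phi)\ge d_{BV}(\OO_{\phi^0})$. By the hypothesis, the last two orbits have the same Jordan type, so they are equal.
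\end{proof}

\subsection{\texorpdfstring{$L$-parameters}{L-parameters}}
For $z\in\R$ and an integer $a\ge1$, let $I(z,a)=[z-\frac a2,z+\frac a2]$, and put
\[ \delta_k(z,a):=\min(a,k)-\mathrm{length}\big(I(z,a)\cap I(0,k)\big). \]
It is immediate that
\begin{equation}\label{eq delta}
\delta_k(z,a)\ge0,\qquad \delta_k(0,a)=0,\qquad \delta_k(z,k)=\min(|z|,k).
\end{equation}

\begin{lemma}\label{lem overlap}
Suppose that $\phi=\bigoplus_i|\cdot|^{z_i}\otimes S_{a_i}$, with $z_i\in\R$, and $\phi^0=\bigoplus_j 1\otimes S_{p_j}$ are representations of $W_F\times\SL_2(\BC)$ with $\lambda_\phi\cong\lambda_{\phi^0}$. Then for all $k\ge 1$,
\[ \kappa_k(\up(\phi))-\kappa_k(\up(\phi^0))=\sum_i\delta_k(z_i,a_i). \]
\end{lemma}

\begin{proof}
The summand $|\cdot|^z\otimes S_a$ contributes to $\lambda_\phi$ the characters $|\cdot|^t$ with $t=z-\frac{a-1}2,\dots,z+\frac{a-1}2$. The corresponding unit intervals $I(t,1)$ tile $I(z,a)$. Therefore
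\[ \sum_i\mathrm{length}\big(I(z_i,a_i)\cap I(0,k)\big) \]
depends only on $\lambda_\phi$. Computed from $\phi^0$, it equals $\sum_j\min(p_j,k)=\kappa_k(\up(\phi^0))$. Subtract this from $\sum_i\min(a_i,k)=\kappa_k(\up(\phi))$.
\end{proof}

\begin{prop}\label{prop key}
Let $\phi^0\in\Phi(G)_\lambda$ be trivial on $W_F$. If $\phi\in\Phi(G)_\lambda$ satisfies $d_{BV}(\up(\phi))\le d_{BV}(\up(\phi^0))$, then $\phi$ is of Arthur type.
\end{prop}

\begin{proof}
Decompose $V$ under $\phi$ as an orthogonal sum
\[ V=\bigoplus_{k\ge1}M_k\otimes S_k. \]
Here $M_k$ is a semisimple representation of $W_F$ with a nondegenerate invariant form of sign $\epsilon(-1)^{k-1}$. Since $\lambda$ is a sum of characters $|\cdot|^t$ with $t\in\frac12\Z$, so is $M_k$. As $M_k$ is self-dual, its multiset of exponents $E_k\subset\frac12\Z$ is stable under $z\mapsto-z$. By \eqref{eq delta} and Lemmas \ref{lem overlap} and \ref{lem upper},
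\[ \sum_{z\in E_k}\min(|z|,k)\ \le\ \kappa_k(\up(\phi))-\kappa_k(\up(\phi^0))\ \le\ 1. \]

Suppose that $W_F$ acts nontrivially on $M_k$. A pair $\pm z\neq0$ contributes at least $1$ to the left side, and more unless $|z|=\frac12$. Hence $M_k$ is the orthogonal sum of a trivial representation and a plane
\[ P_k=|\cdot|^{1/2}\oplus|\cdot|^{-1/2}, \]
and both inequalities are equalities. Lemma \ref{lem upper} now gives $\epsilon=(-1)^k$, so the form on $P_k$ is alternating. It is therefore preserved by $\SL(P_k)$.

Identify each such $P_k$ with $\BC^2$ so that $w\in W_F$ acts by $d_w$. Let $\SL_2(\BC)$ act in the standard way on these planes, and trivially on the rest of the spaces $M_k$. This action on $V$ preserves the form, and $\SL_2(\BC)$ is connected, so we obtain a homomorphism $\gamma:\SL_2(\BC)\to\widehat G$. It commutes with $\phi|_{\SL_2(\BC)}$ and satisfies $\gamma(d_w)=\phi(w,1)$. Thus
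\[ \psi(w,x,y):=\phi(1,x)\gamma(y) \]
is a local Arthur parameter of $G$ with $\phi_\psi=\phi$.
\end{proof}

\section{Weak local Arthur packets of basic parameters}\label{sec main}

Throughout this section, the residue characteristic of $F$ is large enough for the following theorem to apply.

\begin{thm}[{\cite[Theorem 1.4.1]{CMO23}}]\label{thm CMO}
Let $\pi$ be an irreducible unipotent representation of $G$ with real infinitesimal parameter. Then $\WF(\pi)=\{d_{BV}(\OO_{\phi_{\widehat\pi}})\}$.
\end{thm}

If $\psi_0$ is basic, then $\lambda_{\psi_0}$ is a sum of characters $|\cdot|^t$ with $t$ real. So Theorem \ref{thm CMO} applies to every member of $\Pi(G)_{\lambda_{\psi_0}}$.

\begin{thm}\label{thm main}
Let $\psi_0$ be a basic local Arthur parameter of $G$. Put $\lambda=\lambda_{\psi_0}$, $\OO'=d_{BV}(\OO_{\psi_0}^A)$, and
\[ \Psi':=\{\psi\in\Psi(G)_\lambda\ |\ d_{BV}(\OO_\psi^A)=\OO'\}. \]
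\begin{enumerate}
\item[(a)] Every $\pi\in\Pi_{\psi_0}^{\Weak}$ lies in $\Pi_\psi$ for some $\psi\in\Psi'$.
\item[(b)] For every $\psi\in\Psi'$, we have $\Pi_\psi\subseteq\Pi_{\psi_0}^{\Weak}$.
\end{enumerate}
In particular, Conjecture \ref{conj weak} holds for $G$.
\end{thm}

\begin{proof}
The parameter $\phi^0:=\phi_{\widehat\psi_0}\in\Phi(G)_\lambda$ is trivial on $W_F$, and $d_{BV}(\OO_{\phi^0})=\OO'$.

For Part (a), let $\phi=\phi_{\widehat\pi}$, which lies in $\Phi(G)_\lambda$ by (P3). Theorem \ref{thm CMO} gives $d_{BV}(\OO_\phi)\le\OO'$. By Proposition \ref{prop key}, we can write $\phi=\phi_{\widehat\psi}$ with $\psi\in\Psi(G)_\lambda$. Since $\OO_\psi^A=\OO_\phi$, Lemma \ref{lem open} shows that $\psi\in\Psi'$. Finally, $\widehat\pi\in\Pi_{\widehat\psi}$ by (P1), and so $\pi\in\Pi_\psi$ by (P2).

For Part (b), let $\pi\in\Pi_\psi$. By (P2) and (P3), $\widehat\pi\in\Pi_{\widehat\psi}$, and both $\pi$ and $\widehat\pi$ lie in $\Pi(G)_\lambda$. By (P4) we have $\up(\phi_{\widehat\pi})\ge\up(\phi_{\widehat\psi})$. Hence
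\[ d_{BV}(\up(\phi_{\widehat\pi}))\le d_{BV}(\up(\phi_{\widehat\psi}))=d_{BV}(\up(\phi^0)). \]
Lemma \ref{lem open} and Theorem \ref{thm CMO} now give $\WF(\pi)=\{\OO'\}$.
\end{proof}

\begin{remark}\label{rmk Jiang}
In \cite{LL24}, Part (b) is stated under the hypothesis that $\WF(\pi)\le d_{BV}(\OO_\psi^A)$ whenever $\pi\in\Pi_\psi$ and $\psi|_{W_F}$ is trivial. In that form it does not need (P4). Indeed, for $\psi\in\Psi'$, the element $\psi(w,1,1)=\lambda_\psi(w)\psi(1,d_w,d_w)^{-1}$ is semisimple with positive eigenvalues and generates a bounded group, so it is trivial. The hypothesis then gives $\WF(\pi)\le\OO'$ for all $\pi\in\Pi_\psi$.
\end{remark}

Since local Arthur packets consist of unitary representations, Part (a) and (P2) give the following consequence, as in \cite{LL24}.

\begin{cor}
If $\psi_0$ is basic and $\pi\in\Pi_{\psi_0}^{\Weak}$, then $\pi$ and $\widehat\pi$ are unitary.
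\end{cor}

\section{Generalization to anti-tempered parameters}\label{sec general}

This section is not needed for Theorem \ref{thm main}. We show that the same count recovers \cite[Proposition 1.6 and Theorem 1.7]{LL24}. The residue characteristic is now arbitrary.

\begin{prop}\label{prop general}
Proposition \ref{prop key} holds for every tempered $\phi^0\in\Phi(G)_\lambda$.
\end{prop}

\begin{proof}
Write $\phi=\bigoplus_i\rho_i|\cdot|^{z_i}\otimes S_{a_i}$, with $\rho_i$ irreducible and bounded and $z_i$ real. Since $\phi^0$ is tempered, $z_i\in\frac12\Z$. For an irreducible bounded representation $\rho$ of $W_F$, put
\[ D_k(\rho):=\sum_{i:\,\rho_i\cong\rho}\delta_k(z_i,a_i). \]
Apply Lemma \ref{lem overlap} to the summands of $\phi$ and $\phi^0$ that involve $\rho$, with the factor $\rho$ deleted. This shows that $D_k(\rho)$ is a nonnegative integer. Summing over $\rho$ and using Lemma \ref{lem upper}, we get
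\[ \sum_\rho\dim(\rho)\,D_k(\rho)=\kappa_k(\up(\phi))-\kappa_k(\up(\phi^0))\le1. \]

Let $M_k$ be as before, and suppose that it contains $\rho|\cdot|^z$ with $z\ne0$. Then it also contains $\rho^\vee|\cdot|^{-z}$, so $D_k(\rho)$ and $D_k(\rho^\vee)$ are positive integers. It follows that $\rho$ is a self-dual character, that $D_k(\rho)=1$, and that $D_k$ vanishes on all other representations. By \eqref{eq delta}, $M_k$ is the orthogonal sum of a bounded representation and the plane $P_k=\rho|\cdot|^{1/2}\oplus\rho|\cdot|^{-1/2}$. This plane is symplectic by Lemma \ref{lem upper}.

Define $\gamma$ as before, using bases in which $w$ acts on $P_k$ by $\rho(w)d_w$. Then $\tau(w):=\phi(w,1)\gamma(d_w)^{-1}$ is a bounded homomorphism $W_F\to\widehat G$. It is scalar on each $P_k$, so it commutes with $\gamma$, and it also commutes with $\phi|_{\SL_2(\BC)}$. The local Arthur parameter $\psi(w,x,y):=\tau(w)\phi(1,x)\gamma(y)$ satisfies $\phi_\psi=\phi$.
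\end{proof}

A local Arthur parameter is \emph{anti-tempered} if it is trivial on $\SL_2^D(\BC)$. For $\SO_{2n}(F)$, the representations, parameters and orbits in the next theorem are taken modulo the outer automorphism, as in \cite{Art13}.

\begin{thm}
Let $\psi_0$ be an anti-tempered local Arthur parameter of $G$. Put $\lambda=\lambda_{\psi_0}$ and $\OO'=d_{BV}(\OO_{\psi_0}^A)$. Then
\[ \{\pi\in\Pi(G)_\lambda\ |\ d_{BV}(\OO_{\phi_{\widehat\pi}})\le\OO'\}=\bigcup_{\psi\in\Psi(G)_\lambda,\ d_{BV}(\OO_\psi^A)=\OO'}\Pi_\psi. \]
\end{thm}

\begin{proof}
The parameter $\phi^0=\phi_{\widehat\psi_0}$ is tempered. Repeat the proof of Theorem \ref{thm main} with Proposition \ref{prop general} in place of Proposition \ref{prop key}. Theorem \ref{thm CMO} served there only to replace $\WF(\pi)$ by $d_{BV}(\OO_{\phi_{\widehat\pi}})$, so it is not needed.
\end{proof}

\end{document}
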